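# Dodgson Scores in Single-Crossing Elections and Covering Points by Lines

Claude

*Autonomous unpublished manuscript*

## Abstract

Dodgson winners of single-crossing elections are easy to find, but the complexity of computing a candidate's Dodgson score in such elections has been open. We show that the problem is NP-complete. It also has no constant-factor approximation unless NP ⊆ BPP, and no $(\log m)^\gamma$-approximation, for $m$ candidates and some $\gamma>0$, unless NP has randomized quasi-polynomial algorithms. Our reduction resembles the construction behind the Debord–McGarvey theorem for two-crossing elections, but it encodes incidences between points and lines. We then show that such incidences can simulate vertex cover in arbitrary uniform hypergraphs. Consequently, the same approximation bounds hold for the classical problem of covering planar points by the fewest lines. Finally, we prove that comparing two Dodgson scores is $\Theta_2^p$-complete for single-crossing elections.

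## 1 Introduction

The Dodgson score of a candidate is the number of swaps of adjacent candidates needed to make it a Condorcet winner. Computing this score is NP-hard [Bartholdi et al., 1989], and deciding who has the lowest score is $\Theta_2^p$-complete [Hemaspaandra et al., 1997]. With $m$ candidates, the score can be approximated within $O(\log m)$ [Caragiannis et al., 2012], which is optimal up to a constant [McCabe-Dansted, 2006].

A standard response to such results is to restrict the preferences; see the survey of Elkind et al. [2022]. Single-peaked and single-crossing elections always have weak Condorcet winners, and this makes Dodgson winners easy to find [Brandt et al., 2015; Fitzsimmons and Hemaspaandra, 2020]. The argument says nothing about how far behind the other candidates are. Fitzsimmons and Hemaspaandra [2020] gave a polynomial algorithm for all Dodgson scores in single-peaked elections, and the single-crossing case remained open. The related Young score is polynomial even for two-crossing elections [Constantinescu and Wattenhofer, 2022], so one might expect a positive answer.

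Our negative answer borrows the idea of isolating candidates from another result of Constantinescu and Wattenhofer [2022]: two-crossing elections induce all weighted majority tournaments whose weights have equal parity. Their proof has two steps. A sorting pass *isolates* each pair of candidates by making it adjacent in some vote. A second pass supplies mirrored votes, which *cancel* the effect of that vote on all other pairs. For majority margins a single pass cannot suffice, because single-crossing majorities are transitive. We observe that, for the cost of promoting one candidate, analogues of both steps fit into a single pass. Moreover, the pass can isolate large groups of candidates (Figure 1).

| Step | Before the group | Isolated group | After the group |
|---|---|---|---|
| 1 | | **14, 12** | 23, 34 |
| 2 | 14 | **23, 12** | 34 |
| 3 | 14 | **34, 23** | 12 |
| 4 | | **34, 14** | 23, 12 |

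*Figure 1: Four orderings of the edges of a 4-cycle. Step $v$ isolates the edges at vertex $v$, and no two edges change order more than once.*

The groups we isolate are the lines through a common point. This leads to LINE COVER, which asks for the fewest lines covering a given set of points in the plane. The problem is NP-hard [Megiddo and Tamir, 1982], APX-hard [Kumar et al., 2000; Brodén et al., 2001], and admits a direct reduction from vertex cover [Kratsch et al., 2016]. The greedy algorithm has a logarithmic approximation ratio and no better [Dumitrescu and Jiang, 2015]. To the best of our knowledge, the existence of a constant-factor approximation was open.

**Our Contribution.** We prove that the Dodgson score problem is NP-complete for single-crossing elections (Theorem 6). We then rule out constant and small polylogarithmic approximation ratios, both for this problem and for LINE COVER (Theorem 11). These bounds use randomized reductions. Their geometric part follows the method of Balogh and Solymosi [2018], who applied hypergraph containers to random subsets of a grid to improve Alon's [2012] lower bound for $\varepsilon$-nets. Our addition is to label the grid by the vertices of an arbitrary hypergraph, in a way that preserves its vertex cover number up to scaling and a constant factor. Lastly, we show that comparing two scores is $\Theta_2^p$-complete under single-crossing preferences. As a by-product, so is winner determination under two-crossing preferences (Theorem 12).

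## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. A profile is a list of $n$ linear orders, one per voter, over $m$ candidates. It is *single-crossing* (*two-crossing*) if, along the list, each pair of candidates changes order at most once (twice). All our profiles have odd $n$. We call voter $(n+1)/2$ the *median*.

**Dodgson's Rule.** Candidate $p$ *beats* $c$ if more than half of the voters prefer $p$ to $c$. The score $\mathrm{sc}(p)$ is the least number of swaps of adjacent candidates after which $p$ beats everyone else. Candidates of least score win. Since $n$ is odd, the variant that allows majority ties gives the same scores.

It suffices to consider *lifts*, which move $p$ upwards and change nothing else. Indeed, if $p$ overtakes $z$ in a vote, then every candidate originally between them must be swapped with $p$ or with $z$. So it costs no more to lift $p$ just above the highest candidate it overtakes.

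**Tolls.** Padding votes with filler candidates is a standard way to make lifts expensive. We need a version that respects the crossing bound. Assign an integer *toll* $t(v,c)\ge0$ to each voter $v$ and candidate $c$, with all tolls of the median equal to zero. In the *score with tolls*, a lift in vote $v$ pays $1+t(v,c)$ for each candidate $c$ that it passes.

**Lemma 1.** *Given a single-crossing (two-crossing) profile with tolls written in unary, we can add filler candidates in polynomial time so that:*

1. *the profile remains single-crossing (two-crossing);*
2. *every original candidate beats every filler;*
3. *the Dodgson score of each original candidate equals its score with tolls.*

*Proof.* For each $v$ and $c$, create $t(v,c)$ fillers *owned* by $v$, and insert them directly below $c$ in vote $v$. Voters on the same side of the median as $v$, but farther from it, rank these fillers above all original candidates. All remaining voters rank them below all original candidates.

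Call a filler *left* or *right* according to the side of its owner. Fillers of the same side have a fixed relative order: those whose owner is nearer the median come first, and those with a common owner follow that owner's vote. The voters up to and including the median put all right fillers last. The other voters put all left fillers last. These rules are consistent with one another.

Two fillers of the same side never cross, and every other pair involving a filler crosses at most once. This gives (1). The median and all voters on the side opposite to a filler rank it below every original candidate, which gives (2). Hence a lift of an original candidate only needs to overtake original candidates. In doing so, it also passes exactly the fillers inserted directly below them, which gives (3). ∎

**Covering Problems.** For a graph or hypergraph $H$, let $\tau(H)$ be the least size of a *vertex cover*, a vertex set meeting every edge. A vertex set is *independent* if it contains no edge.

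A *configuration* $(P,\mathcal L)$ consists of finitely many integer points and finitely many non-vertical lines with integer coefficients, each line containing a point of $P$. We write $\tau(P,\mathcal L)$ for the least number of points of $P$ that together meet all lines of $\mathcal L$.

**Theorem 2** ([Dinur et al., 2005]). *For all constants $k\ge3$ and $\varepsilon>0$, it is NP-hard to approximate $\tau(H)$ within $k-1-\varepsilon$ for $k$-uniform $H$. Moreover, 3SAT formulas of size $N$ reduce in time $2^{(\log N)^{O(1)}}$ to approximating $\tau(H)$ within a factor $\Omega(k)$, where $H$ is $k$-uniform and $k=(\log N)^{\Theta(1)}$.*

## 3 Computing Dodgson Scores

In this section we encode $\tau(P,\mathcal L)$ in a Dodgson score. Lines will become the rivals of a candidate $p$, and points will become voters.

### 3.1 Isolating and Cancelling

A *sweep* over a set $Z$ of *rivals* is a list of $r$ steps. Step $j$ is an ordering $\pi_j$ of $Z$, cut into three consecutive and possibly empty parts $S_j,I_j,T_j$. We require that $\pi_1,\dots,\pi_r$ is single-crossing and that each rival belongs to some $I_j$. The *cover number* of the sweep is the least number of sets $I_j$ whose union is $Z$.

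**Lemma 3.** *From a configuration we can build, in polynomial time, a sweep with cover number $\tau(P,\mathcal L)$.*

*Proof.* Let $Z=\mathcal L$, and list the points $(x_j,y_j)$ of $P$ by non-decreasing $x_j$. Let $\pi_j$ order the lines by increasing height at $x_j$, breaking ties by increasing slope. Let $S_j$, $I_j$ and $T_j$ consist of the lines passing below, through and above the $j$-th point. Parallel lines never change order. Of two other lines, the one with smaller slope comes first exactly when $x_j$ is at least the abscissa of their intersection. ∎

We will let $p$ climb through $\pi_j$ in order to reach $I_j$. On the way it also passes $S_j$, and this side effect must be cancelled. Say that a sweep has *level* $g$ if every rival lies in exactly $g$ of the sets $S_j$. In that case $g\le r-1$, since every rival lies in some $I_j$.

Mirroring each step would produce a level, at the price of a second crossing. The next lemma shows that the first ordering and its mirror image are enough.

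**Lemma 4.** *Every sweep can be extended, in polynomial time, to one that has a level and the same cover number.*

*Proof.* Write $\pi_1=z_1,\dots,z_{|Z|}$, and let $c_i$ count the sets $S_j$ containing $z_i$. For each $i<|Z|$ add the following steps, all with $I=\varnothing$.

- If $c_{i+1}>c_i$, prepend $c_{i+1}-c_i$ steps with ordering $\pi_1$ and $S=\{z_1,\dots,z_i\}$.
- If $c_{i+1}<c_i$, append $c_i-c_{i+1}$ steps with the reverse of $\pi_1$ and $S=\{z_{i+1},\dots,z_{|Z|}\}$.

The steps added for $i$ equalize the counts of $z_i$ and $z_{i+1}$. They do not affect the difference between any other two consecutive counts. Thus all counts become equal.

A pair that has already crossed agrees with the reverse of $\pi_1$, so it does not cross again. Every other pair crosses at most once. ∎

### 3.2 The Reduction

**Theorem 5.** *Given a sweep with cover number $\tau$, we can construct in polynomial time a single-crossing election, a candidate $p$ and an integer $K$ such that*
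$$K\tau\le \mathrm{sc}(p)<K(\tau+1).$$

*Proof.* By Lemma 4, assume that the sweep has $r$ steps and level $g$. Put $K=(r+1)|Z|+1$. The candidates are $Z\cup\{p\}$, and there are $2r+1$ voters, in the following order.

1. For $j\in[r]$, voter $j$ ranks $p$ last. Reading upwards from $p$, the rivals appear in the order $\pi_j$. The lowest member of $I_j$ has toll $K$, and the lowest member of $T_j$ has toll $Kr$, whenever these sets are non-empty.
2. The median ranks $p$ last and has no tolls.
3. The next $g+1$ voters rank $p$ last, with toll $Kr$ on the rival directly above $p$.
4. The last $r-g-1$ voters rank $p$ first.

From the median onwards, the rivals are ordered as by voter $r$. The profile is single-crossing, so by Lemma 1 it is enough to bound the score with tolls.

Against each rival, $p$ has $r-g-1$ supporters and needs $r+1$. It must therefore pass each rival in at least $g+2$ votes.

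For the upper bound, fix an optimal cover. In each vote $j\in[r]$, lift $p$ past $S_j$, and also past $I_j$ if step $j$ is in the cover. In the median vote, lift $p$ to the top. Each rival is passed at least $g+1+1$ times. The tolls total $K\tau$, and the remaining cost is at most $(r+1)|Z|<K$.

For the lower bound, consider any successful collection of lifts. If it pays a toll $Kr$, then it costs at least $K\tau$. Otherwise, a rival $z$ can be passed only in the $g$ votes with $z\in S_j$, in the median vote, and in votes with $z\in I_j$. At least one pass must be of the last kind, and such a pass pays the toll $K$ of its vote. Hence the steps whose toll $K$ is paid form a cover, and the cost is at least $K\tau$. ∎

**Theorem 6.** *Deciding whether a candidate has Dodgson score at most a given bound is NP-complete for single-crossing elections.*

*Proof.* Membership in NP is clear. For hardness, take a graph $G$ whose vertices are positive integers. Represent vertex $v$ by the point $(v,-v^2)$, and edge $\{i,j\}$ by the line $y=ij-(i+j)x$. At $x=v$, the height of this line minus that of the point is $(v-i)(v-j)$. So incidences in the configuration are exactly those of $G$. By Lemma 3 and Theorem 5, $\tau(G)\le h$ holds if and only if $\mathrm{sc}(p)<K(h+1)$. ∎

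Figure 1 shows the sweep obtained in this proof from a 4-cycle.

## 4 Approximating Dodgson Scores

In this section we replace graphs by hypergraphs, in order to obtain larger gaps. A hypergraph usually cannot be drawn with its edges as straight lines. We instead draw many copies of each vertex and show that the cover number scales accordingly.

**Theorem 7.** *There is a randomized algorithm which, given a $k$-uniform hypergraph $H=(V,E)$ with $k\ge2$ and $E\neq\varnothing$, runs in time $(2^k|V||E|)^{O(k^3)}$ and outputs a number $\lambda>0$ and a configuration $(P,\mathcal L)$ with these properties:*

1. *no three lines of $\mathcal L$ are parallel, and every point on three or more of them belongs to $P$;*
2. *with probability at least $0.9$,*
$$\lambda\,\tau(H)/32\ \le\ \tau(P,\mathcal L)\ \le\ 2\lambda\,\tau(H).$$

Our tool is the hypergraph container lemma of Balogh et al. [2015] and Saxton and Thomason [2015], in the following form. Here $\Delta_\ell$ denotes the largest number of edges containing a common set of $\ell$ vertices.

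**Lemma 8** ([Balogh et al., 2018]). *Let $\delta=2^{-k(k+1)}$. Suppose that a $k$-uniform hypergraph with $u$ vertices and $e>0$ edges satisfies*
$$\Delta_\ell\le (b/u)^{\ell-1}\,e/r\qquad\text{for all }\ell\in[k],$$
*for some positive integers $b,r$. Then each set $F$ of at most $(k-1)b$ vertices can be assigned a set $f(F)$ of at most $u-\delta r$ vertices, so that every independent set is contained in some $F\cup f(F)$.*

### 4.1 A Labelled Grid

Write $\nu=|V|$, $\tau=\tau(H)\geq 1$ and $L=2k|E|$. Let $M$ be the least power of two with $M\ge2^k\nu L$, and set
$$Q=M^{10k},\qquad \rho=Q^{-2(k-1)},\qquad D=Q^{(k-1)(2k-1)}.$$
Below, $\rho$ will be a sampling probability and $D$ the number of slopes. The exponents are chosen so that
$$D(\rho/Q)^{k-1}=1,\qquad D\rho^k=D^3\rho^{3k-1}=Q^{-(k-1)}\le 1/Q. \tag{1}$$
The first identity will make collinear $k$-tuples plentiful in the sample. The others will make unwanted incidences rare.

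The *locations* are the points of $\Omega=[L]\times[2LD]$. The *base lines* are the $LD^2$ lines $y=a+sx$ with $a\in[LD]$ and $s\in[D]$. Each base line contains exactly $L$ locations, and each location lies on at most $D$ base lines.

Define a $k$-uniform hypergraph $\mathcal G$ on $V\times\Omega$. Its edges are the sets $\{(v_1,\omega_1),\dots,(v_k,\omega_k)\}$ such that $\{v_1,\dots,v_k\}\in E$ and $\omega_1,\dots,\omega_k$ are distinct locations on one base line. We call $v$ the *label* of the vertex $(v,\omega)$. Put
$$U=\nu|\Omega|=2\nu L^2D,\qquad \lambda=\rho|\Omega|=2L^2D\rho.$$
We have $M\ge32$, $k^3\le M$, $1/\delta\le M^{k+1}$ and $\lambda\ge Q$. Also $U+1\le Q^{2k^2}$, which gives
$$1+\ln(LD)\ \le\ \ln(U+1)\ \le\ 20k^3\ln M\ \le\ M^3. \tag{2}$$

**Lemma 9.** *Suppose that $Y\subseteq V\times\Omega$ omits at most $\tau|\Omega|/8$ vertices. Then $Y$ contains at least $LD^2/2$ edges of $\mathcal G$, no two on the same base line.*

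*Proof.* Call a location *guarded* if the labels that $Y$ omits there form a vertex cover of $H$. At most $|\Omega|/8=L^2D/4$ locations are guarded. They account for at most $L^2D^2/4$ incidences with base lines. Hence at least $LD^2/2$ base lines contain at most $L/2$ guarded locations.

Each such line has at least $L/2=k|E|$ unguarded locations. For each unguarded $\omega$ there is an edge $e\in E$ with $e\times\{\omega\}\subseteq Y$. By pigeonhole, the same $e$ works for $k$ locations of the line. Placing the $k$ vertices of $e$ at these locations gives an edge of $\mathcal G$ inside $Y$. ∎

Now form $X\subseteq V\times\Omega$ by including each vertex independently with probability $\rho$.

**Lemma 10.** *With probability at least $0.98$, the induced hypergraph $\mathcal G[X]$ satisfies $\lambda\tau/16\le\tau(\mathcal G[X])\le2\lambda\tau$.*

*Proof.* If $V_0$ is a minimum cover of $H$, then $X\cap(V_0\times\Omega)$ covers $\mathcal G[X]$. Its expected size is $\lambda\tau$. By the Chernoff bound, the upper bound fails with probability at most $e^{-\lambda/3}$.

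For the lower bound, we build a small family of *containers*, independent of $X$. Each container will omit more than $\tau|\Omega|/8$ vertices, and each independent set of $\mathcal G$ will lie in some container.

Start with the single set $V\times\Omega$. Whenever a current set $Y$ omits at most $\tau|\Omega|/8$ vertices, consider the hypergraph on $Y$ formed by the edges from Lemma 9. It has $\Delta_1\le D$, and $\Delta_\ell\le1$ for $\ell\ge2$. Take the integers
$$r=LD/2,\qquad b=\rho U/Q.$$
The number of edges divided by $r$ is at least $D$, and $b/|Y|\ge\rho/Q$. By (1), Lemma 8 applies. Replace $Y$ by the resulting sets $F\cup f(F)$. There are at most $(U+1)^{kb}$ of them, and every independent set of $\mathcal G$ inside $Y$ lies in one of them.

Each new set is smaller than $Y$ by at least
$$\delta r-kb=\frac{\delta U}{4\nu L}-\frac{k\rho U}{Q}\ \ge\ \frac{\delta U}{8\nu L}.$$
The process therefore has depth at most $8\nu L/\delta$. By (2), the natural logarithm of the final number of containers is at most
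$$\frac{8\nu L}{\delta}\,kb\ln(U+1)=\frac{8k\nu^2L\ln(U+1)}{\delta Q}\,\lambda\ \le\ \frac{M^{k+8}}{Q}\,\lambda\ \le\ \frac{\lambda}{128}.$$

For a fixed container $Y$, the expectation of $|X\setminus Y|$ exceeds $\lambda\tau/8$. By the Chernoff bound, $|X\setminus Y|<\lambda\tau/16$ has probability at most $e^{-\lambda\tau/64}$. So, except with probability $e^{-\lambda/128}$, this happens for no container.

Finally, let $X_0$ be a vertex cover of $\mathcal G[X]$. Then $X\setminus X_0$ is independent and lies in some container $Y$. Thus $X_0\supseteq X\setminus Y$, and $|X_0|\ge\lambda\tau/16$. ∎

### 4.2 From the Sample to the Plane

*Proof of Theorem 7.* Sample $X$ and clean it in two rounds.

- First, delete all vertices that share their location with another vertex of $X$, or that lie on a base line carrying more than $k$ vertices of $X$.
- Second, consider all triples of concurrent or parallel base lines. If each line of a triple carries $k$ vertices surviving the first round, and these $3k$ vertices are distinct, delete them.

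Let $X'$ be the remaining set. Its vertices have distinct locations, which form $P$. Let $\mathcal L$ consist of the base lines that carry an edge of $\mathcal G[X']$. Such a line contains no further point of $P$, so $\tau(P,\mathcal L)=\tau(\mathcal G[X'])$. The procedure takes time polynomial in $U\le M^{20k^3}$. The containers are needed only in the analysis.

Suppose that three lines of $\mathcal L$ are concurrent or parallel. Their vertices survived the second round, so two of the lines share a point of $P$. The three lines are therefore not parallel, and their common point is in $P$. This proves property 1.

For property 2, we bound the expected number of deletions. Shared locations account for at most $U\nu\rho^2=\nu^2\rho\lambda\le M^2\lambda/Q$ of them. By (1), base lines with more than $k$ vertices account for at most
$$(k+1)\,LD^2(\nu L\rho)^{k+1}\ \le\ M^{k+1}D\rho^k\lambda\ \le\ M^{k+1}\lambda/Q .$$

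Three base lines are concurrent or parallel exactly when their coefficient pairs $(s,a)$ are collinear. These pairs lie in $[A]^2$, where $A=LD$. A collinear triple in $[A]^2$ is determined by its first point, a primitive direction of some maximum norm $h$, and two positive multiples of that direction, each at most $A/h$. There are at most $8h$ directions of norm $h$. The number of triples is thus at most
$$A^2\sum_{h=1}^{A}8h\,(A/h)^2\ \le\ 8A^4(1+\ln A).$$
A given triple causes a deletion with probability at most $(\nu L\rho)^{3k}$. By (1) and (2), the expected number of deletions in the second round is at most
$$24k\,(LD)^4M^3(\nu L\rho)^{3k}=12kL^2M^3(\nu L)^{3k}D^3\rho^{3k-1}\lambda\ \le\ M^{3k+7}\lambda/Q.$$

Since $Q=M^{10k}$ and $k\ge2$, the three bounds sum to at most $3M^{-7}\lambda$. By Markov's inequality, with probability at least $0.99$ at most $\lambda/32$ vertices are deleted. Deleting a vertex lowers the cover number by at most one and never raises it. Lemma 10 and $\tau\ge1$ now give property 2. ∎

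**Theorem 11.** *Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, neither of the following can be approximated within any constant factor in polynomial time:*

1. *the Dodgson score in a single-crossing election with $m$ candidates;*
2. *the least number of lines covering $m$ given points in the plane.*

*Moreover, there is a constant $\gamma>0$ such that neither can be approximated within $(\log m)^\gamma$ in polynomial time, unless NP has randomized algorithms running in time $2^{(\log N)^{O(1)}}$ on inputs of size $N$.*

*Proof.* Apply Theorem 7 to a $k$-uniform hypergraph $H$, and write $\tau'=\tau(P,\mathcal L)$.

For the first problem, Lemma 3 and Theorem 5 give an election with $K\tau'\le\mathrm{sc}(p)\le2K\tau'$.

For the second, map each line $y=a+sx$ of $\mathcal L$ to the point $(s,a)$, and let $\kappa$ be the least number of lines covering these points. Non-vertical lines in the new plane correspond to points in the old plane, with incidences preserved. Vertical lines correspond to classes of parallel lines. In particular, $\kappa\le\tau'$. By property 1 of Theorem 7, a line that does not correspond to a point of $P$ covers at most two of the new points. It can be replaced by at most two lines that do correspond to points of $P$. Hence $\tau'/2\le\kappa\le\tau'$.

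In both cases, an $\alpha$-approximation estimates $\tau(H)$ within $128\alpha$, with probability at least $0.9$. For constant $\alpha$, choose a constant $k>128\alpha+2$. The reduction is then polynomial, and Theorem 2 gives $\mathrm{NP}\subseteq\mathrm{BPP}$.

For the last claim, use the second part of Theorem 2. There $k=(\log N)^{\Theta(1)}$, so the whole reduction takes time $2^{(\log N)^{O(1)}}$ and $\log m\le(\log N)^{O(1)}$. For sufficiently small $\gamma>0$ we have $128(\log m)^\gamma=o(k)$, which is enough to decide the formula. ∎

## 5 Comparing Dodgson Scores

In this section we place two sweeps on opposite sides of the median, one for each of two candidates. A second crossing then lets us keep every other candidate from winning. The latter step also answers a question of Constantinescu and Wattenhofer [2022].

**Theorem 12.** *Deciding whether $\mathrm{sc}(p)\le\mathrm{sc}(q)$ is $\Theta_2^p$-complete for single-crossing elections. Deciding whether $p$ is a Dodgson winner is $\Theta_2^p$-complete for two-crossing elections.*

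*Proof.* Both problems are in $\Theta_2^p$ [Hemaspaandra et al., 1997]. We reduce from deciding whether $\tau(G_1)\le\tau(G_2)$ for two graphs, which is $\Theta_2^p$-complete [Spakowski and Vogel, 2000]. We may assume that both graphs have edges. Replace each graph by two disjoint copies of itself, and add an isolated edge to the second. The new cover numbers $\tau_1,\tau_2$ are distinct, and the question becomes whether $\tau_1<\tau_2$.

As in Theorem 6 and Lemma 4, build sweeps with levels for the two graphs, over disjoint sets $Z_1,Z_2$. Repeating the last ordering of a sweep with $S=Z_i$ raises its level, while repeating it with $S=I=\varnothing$ only raises its length. So we may assume that both sweeps have level $g$ and length $r\ge g+2$.

Put $Z=Z_1\cup Z_2$, $n=2r+2g+3$ and $K=n(|Z|+1)+1$. Let $B_1,B_2,B_3$ be blocks of $K(r+1)$ new candidates each, with fixed internal orders. The voters are as follows.

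| Voters | Ranking |
|---|---|
| $r$ left | $q\succ B_1\succ B_2\succ B_3\succ Z_1\succ Z_2\succ p$ |
| $2g+3$ middle | $Z_1\succ Z_2\succ q\succ p\succ B_2\succ B_3\succ B_1$ |
| $r$ right | $p\succ B_3\succ B_1\succ B_2\succ Z_2\succ Z_1\succ q$ |

The left voters order $Z_1$ and set its tolls according to the first sweep, as in Theorem 5. The right voters do the same for $Z_2$, taking the steps of the second sweep from last to first. In all other votes, $Z_i$ is ordered as in the last step of its sweep. Each middle voter other than the median has toll $Kr$ on the lowest member of $Z_2$.

This profile is two-crossing, and it becomes single-crossing when the blocks are removed. In either case we realize the tolls by Lemma 1.

Candidate $p$ already beats all block members. It needs $g+2$ more supporters against $q$ and against each member of $Z$. Use the lifts from Theorem 5 in the left and median votes, and lift $p$ past $q$ in every middle vote. The lifts in the left votes also pass all of $Z_2$, so $p$ now beats everyone. The cost is below $K(\tau_1+1)$.

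The lower bound from Theorem 5 applies unchanged to the rivals in $Z_1$. The same arguments work for $q$ using the right voters, and $q$ already beats $p$. Therefore, with or without the blocks,
$$K\tau_1\le\mathrm{sc}(p)<K(\tau_1+1),\qquad K\tau_2\le\mathrm{sc}(q)<K(\tau_2+1).$$
This proves the first claim.

With the blocks present, every candidate other than $p$ and $q$ loses to an entire block. For fillers, this follows from Lemma 1. For members of $Z$, it follows from $2r>2g+3$. Among the blocks, $B_1$ beats $B_2$, $B_2$ beats $B_3$, and $B_3$ beats $B_1$. All these candidates have score at least $K(r+1)$, which exceeds the scores of $p$ and $q$. Hence $p$ wins if and only if $\tau_1<\tau_2$. ∎

## 6 Conclusions and Future Work

Single-crossing preferences make Dodgson winners easy to identify, but they leave the scores of the other candidates hard to compute, to compare and to approximate. This separates the domain from single-peaked preferences, where all scores are polynomial. The hardness comes from incidences between points and lines, and the proof also shows that LINE COVER has no constant-factor approximation unless NP ⊆ BPP.

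Two gaps remain. Theorem 7 is randomized, and a deterministic version would rule out constant ratios under P ≠ NP alone. Also, our exponent $\gamma$ is small, so we do not know whether the logarithmic approximation ratios are optimal for either problem. It would further be interesting to apply the isolate-and-cancel construction to bribery and control in single-crossing elections.

## References

- N. Alon. A non-linear lower bound for planar epsilon-nets. *Discrete & Computational Geometry*, 47, 2012.
- J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. *Journal of the AMS*, 28, 2015.
- J. Balogh, R. Morris, and W. Samotij. The method of hypergraph containers. In *Proceedings of the ICM*, 2018.
- J. Balogh and J. Solymosi. On the number of points in general position in the plane. *Discrete Analysis*, 2018.
- J. Bartholdi, C. Tovey, and M. Trick. Voting schemes for which it can be difficult to tell who won the election. *Social Choice and Welfare*, 6, 1989.
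- F. Brandt, M. Brill, E. Hemaspaandra, and L. Hemaspaandra. Bypassing combinatorial protections: Polynomial-time algorithms for single-peaked electorates. *JAIR*, 53, 2015.
- B. Brodén, M. Hammar, and B. Nilsson. Guarding lines and 2-link polygons is APX-hard. In *CCCG*, 2001.
- I. Caragiannis, J. Covey, M. Feldman, C. Homan, C. Kaklamanis, N. Karanikolas, A. Procaccia, and J. Rosenschein. On the approximability of Dodgson and Young elections. *Artificial Intelligence*, 187–188, 2012.
- A. Constantinescu and R. Wattenhofer. Voting in two-crossing elections. In *IJCAI*, 2022.
- I. Dinur, V. Guruswami, S. Khot, and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM Journal on Computing*, 34, 2005.
- A. Dumitrescu and M. Jiang. On the approximability of covering points by lines and related problems. *Computational Geometry*, 48, 2015.
- E. Elkind, M. Lackner, and D. Peters. Preference restrictions in computational social choice: A survey. arXiv:2205.09092, 2022.
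- Z. Fitzsimmons and E. Hemaspaandra. Election score can be harder than winner. In *ECAI*, 2020.
- E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. Exact analysis of Dodgson elections: Lewis Carroll's 1876 voting system is complete for parallel access to NP. *Journal of the ACM*, 44, 1997.
- S. Kratsch, G. Philip, and S. Ray. Point line cover: The easy kernel is essentially tight. *ACM Transactions on Algorithms*, 12, 2016.
- V. S. A. Kumar, S. Arya, and H. Ramesh. Hardness of set cover with intersection 1. In *ICALP*, 2000.
- J. McCabe-Dansted. *Approximability and computational feasibility of Dodgson's rule*. Master's thesis, University of Auckland, 2006.
- N. Megiddo and A. Tamir. On the complexity of locating linear facilities in the plane. *Operations Research Letters*, 1, 1982.
- D. Saxton and A. Thomason. Hypergraph containers. *Inventiones Mathematicae*, 201, 2015.
- H. Spakowski and J. Vogel. $\Theta_2^p$-completeness: A classical approach for new results. In *FSTTCS*, 2000.
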